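\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage,hyperref}

\newcommand{\inv}{\mathrm{inv}}
\newcommand{\G}{\mathcal{G}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Duality for Fused Exclusion Processes from a Single Transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs for the stochastic fusion of exclusion processes introduced by Kuan. There are three results:

1. We prove Kuan's duality theorem for the symmetric exclusion process SEP$(m/2)$ with open boundaries, for all initial conditions, on any countable graph, and with site--dependent capacities. The two sides of the duality relation are the probability of one event, conditioned in two ways. Bulk and boundary are treated together, and no earlier duality is used.

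2. The Markov property asserted in Kuan's general fusion theorem fails for a three--state chain. We prove a version for generators, which yields duality for all initial conditions.

3. From that version we obtain the jump rates, reversible measures and $q$--exchangeability of the multi--species ASEP$(q,\vec m)$ without double cosets, as well as the single--species self--duality.
\end{abstract}

\tableofcontents

\section{Introduction}

In an exclusion process each site holds one particle or none. Stochastic fusion \cite{Kuan} merges blocks of such sites into single sites of larger capacity, and uses a stationary measure to decide where the particles sit inside a block. One wants the Markov dualities of the original process to survive this operation.

The principal duality theorem of \cite{Kuan} is its Theorem 4.11. It says that the SEP$(m/2)$ in contact with arbitrary reservoirs is dual to a finite system of particles which the reservoirs absorb, and it underlies the results there on the hydrodynamic limit and stationary measures of this process. We take it as the main theorem and prove it at full strength in Theorem \ref{main}. The proof needs only the definitions in section \ref{sepdef}.

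The idea is the following. Split each site into slots, and place the particles on a random set of slots $A$ and the dual particles on an independent random set $B$. The duality function is $\mathbb P(B\subseteq A)$. An update of either process along an edge is a fixed transposition $\tau$ of two slots, and duality says that $B\subseteq\tau A$ and $\tau B\subseteq A$ are the same event.

We also consider the two theorems of \cite{Kuan} which set up the construction: Theorem 3.1 for general chains and Theorem 4.2 for ASEP. These cannot be proved as stated. Both assert that the block counts of the original process form a Markov chain, and Example \ref{counter} shows that they need not. Theorems \ref{general} and \ref{asep} are corrected versions, and Proposition \ref{qdual} is an application. We do not discuss the hydrodynamic limits, the open ASEP or the dynamic models.

Let us compare the main proof with earlier ones. For closed boundaries the duality is proved in \cite{GKRV} in two ways. One uses $SU(2)$ symmetry. The other runs an exclusion process on a ladder graph, shows that its projection is Markov, and invokes the classical self--duality of \cite{Spitzer,Liggett}; see also \cite[Section 5.5]{RS}. The proof in \cite{Kuan} takes the closed case as known, subtracts it, and verifies the remaining binomial identity in four cases. The open dualities of \cite[Theorem 4.1]{CGGR} and \cite[Proposition 2.3]{FRS}, the latter with site--dependent capacities, also rest on a direct check of the generators. For capacity one, a version with reservoirs in terms of exchanges is written out in \cite{SS}, where it is described as folklore.

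We borrow the slots, and the reading of the binomial ratio as a sampling probability, from the ladder proof in \cite{GKRV}, which is the closest to ours. Moving a transposition across an inclusion is the mechanism of the classical stirring proof. Our contribution is to use these ideas for one update only, and to give each reservoir a spare slot. The ladder process, its projection, the closed duality and the boundary calculation then all become unnecessary.

Section 2 fixes the notation, section 3 treats fusion of a general chain, and section 4 treats the symmetric and asymmetric models.

\section{Background and Notations}

Matrices act on functions to their right and on measures to their left, and $^*$ is the transpose. Two Markov processes are \textit{dual} with respect to $D$ if
$$
\mathbb E_\eta[D(\eta_t,\xi)]=\mathbb E_\xi[D(\eta,\xi_t)]
$$
for all initial states $\eta,\xi$ and all $t\geq0$. On finite state spaces this is the relation $LD=DL'^*$ between the generators.

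\subsection{SEP$(\vec m)$ with open boundary conditions}\label{sepdef}

Let $\G$ be a countable set, $\partial\G$ a subset of reservoirs, and $V=\G-\partial\G$. Each $x\in V$ has an integer capacity $m_x\geq1$, and each $x\in\partial\G$ has a density $\alpha_x\in[0,1]$. Let $p(x,y)=p(y,x)\geq0$ satisfy $c:=\sup_x\sum_yp(x,y)<\infty$.

A configuration is a function $\eta$ on $V$ with $\eta(x)\in\{0,\ldots,m_x\}$. A dual configuration is a function $\xi:\G\to\{0,1,2,\ldots\}$ with finite sum and with $\xi(x)\leq m_x$ on $V$. Set
$$
\rho_x=\begin{cases}\eta(x)/m_x,&x\in V,\\ \alpha_x,&x\in\partial\G,\end{cases}
\qquad\qquad
\rho'_x=\begin{cases}\xi(x)/m_x,&x\in V,\\ 0,&x\in\partial\G.\end{cases}
$$
For $x\neq y$, let $K_{xy}$ be the Markov kernel which moves a particle of $\eta$ from $x$ to $y$ with probability $\rho_x(1-\rho_y)$, moves one from $y$ to $x$ with probability $\rho_y(1-\rho_x)$, and otherwise does nothing. Only the changes on $V$ are recorded. Define $K'_{xy}$ on dual configurations in the same way from $\rho'$, recording the changes on all of $\G$. The open SEP$(\vec m)$ $\eta_t$ and the absorbed process $\xi_t$ have generators
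$$
L=\sum_{\{x,y\}}p(x,y)(K_{xy}-\mathrm{Id}),\qquad\qquad L'=\sum_{\{x,y\}}p(x,y)(K'_{xy}-\mathrm{Id}).
$$
These are the processes of \cite[Section 4.2.2]{Kuan}. For infinite $\G$, the process $\eta_t$ is defined in the usual way \cite[Chapter I]{Liggett}. We use only that
\begin{equation}\label{dynkin}
\mathbb E_\eta[f(\eta_t)]=f(\eta)+\int_0^t\mathbb E_\eta[Lf(\eta_s)]\,ds
\end{equation}
when $f$ depends on finitely many sites.

\subsection{Fusion and fission}

Let $\phi:S\to\hat S$ be a surjection of finite sets and $\mu$ a strictly positive measure on $S$. The fusion kernel, the image measure and the fission kernel are
$$
\Phi(w,k)=1_{\{\phi(w)=k\}},\qquad \hat\mu=\mu\Phi,\qquad \Lambda(k,w)=1_{\{\phi(w)=k\}}\frac{\mu(w)}{\hat\mu(k)}.
$$
Thus $\Lambda\Phi=\mathrm{Id}$ and $\hat\mu\Lambda=\mu$. The kernel $E=\Phi\Lambda$ is conditional expectation given $\phi$, and $\Lambda E=\Lambda$.

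\subsection{Multi--species ASEP$(q,\vec m)$ and $q$--exchangeable measures}

For $q>0$ write $(r)_q=1+q+\cdots+q^{r-1}$, and let $(r)^!_q$ and $\binom{r}{s}_q$ be the corresponding factorials and binomials. Sites form an interval of $\mathbb Z$. Site $x$ holds $k_x^{(a)}$ particles of species $a\in\{0,\ldots,n\}$, where species $0$ stands for holes and $\sum_ak_x^{(a)}=m_x\geq1$. Write $k_x^{(<a)}$ and $k_x^{(>a)}$ for the partial sums. In the $n$--species ASEP$(q,\vec m)$, an $a$ at $x$ is exchanged with a $b\neq a$ at $x+1$ at rate
\begin{equation}\label{rates}
q^{1_{\{a>b\}}}\cdot\frac{q^{k_x^{(<a)}}(k_x^{(a)})_q}{(m_x)_q}\cdot\frac{q^{k_{x+1}^{(>b)}}(k_{x+1}^{(b)})_q}{(m_{x+1})_q}.
\end{equation}
The case $m_x\equiv1$ is the $n$--species ASEP. For $q<1$, the limit of the rates as all $m_x\to\infty$, with the particles fixed, defines the $n$--species $q$--Boson.

Fix a finite number of particles of each species $1,\ldots,n$, and let $\psi(k)=(k_x^{(>0)})_x$ be the map which forgets species. Let $\Gamma(h,\cdot)$ be the probability measure on $\psi^{-1}(h)$ proportional to
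$$
W(k)=\prod_{x<y}\ \prod_{1\leq a<b}q^{k_x^{(a)}k_y^{(b)}}\Big/\prod_x\prod_{a\geq1}(k_x^{(a)})_q^!.
$$
A measure is \textit{$q$--exchangeable} if it has the form $\nu\Gamma$. Remark \ref{weights} compares this with the definition in \cite{Kuan}.

\section{Fusion of generators and duality}

Let $X_t$ be a chain on $S$ with semigroup $P_t=e^{tL}$, and put $Q_t=\Lambda P_t\Phi$. Theorem 3.1 of \cite{Kuan} assumes that $\pi\Lambda P_t=\pi\Lambda P_t\Phi\Lambda$ for one measure $\pi$ on $\hat S$. Multiplying by any matrix $D$ gives $\pi\Lambda P_tD=\pi Q_t\Lambda D$. So one side equals $\pi\Lambda D\tilde P_t^*$ exactly when the other does, which gives parts (a)(ii) and (b) of that theorem. Part (a)(i) asserts that $\phi(X_t)$ is Markov with transition matrices $Q_t$ when $X_0$ has law $\pi\Lambda$. This holds under the stronger hypothesis $\Lambda P_t=Q_t\Lambda$ of Rogers and Pitman \cite{RP}, but not in general.

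\begin{example}\label{counter}
Take ASEP with one particle on $\{1,2,3\}$, jumping right at rate $q$ and left at rate $1$. Start it from its stationary law $\mu\propto(1,q,q^2)$, and fuse the blocks $u=\{1,2\}$ and $v=\{3\}$. The hypothesis above holds for $\pi=\hat\mu$, since both sides equal $\mu$.

By stationarity, $Q_t$ is the conditional law of $\phi(X_{s+t})$ given $\phi(X_s)$ for every $s$. If $\phi(X_t)$ were Markov, $Q_t$ would therefore be a semigroup, with generator $\hat L=\Lambda L\Phi$. Here $\hat L(v,u)=1$ and $\hat L(u,v)=q^2/(1+q)$. Since $Q_t(v,v)=P_t(3,3)$, comparing second derivatives at $t=0$ would give
$$
1+\frac{q^2}{1+q}=\hat L^2(v,v)=L^2(3,3)=1+q,
$$
which is false for every $q>0$. This contradicts both Theorem 3.1(a)(i) and Theorem 4.2(ii) of \cite{Kuan}.
\end{example}

We therefore define the fused process by its generator
$$
\hat L=\Lambda L\Phi.
$$
Its rows sum to zero, and its off--diagonal entries are nonnegative because $\Lambda(k,\cdot)$ is supported on $\phi^{-1}(k)$. Since $Q_s=\mathrm{Id}+s\hat L+O(s^2)$, we have $e^{t\hat L}=\lim_{r\to\infty}(Q_{t/r})^r$. In words, fission has to be repeated continually. This is the generator whose rates are computed in \cite{Kuan}. The same resampling appears in the Hecke algebra construction of \cite{Bufetov}.

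\begin{theorem}\label{general}
(a) If $\mu$ is stationary (respectively reversible) for $L$, then $\hat\mu$ is stationary (respectively reversible) for $\hat L$.

(b) If $\mu$ is reversible for $L$ and $L\Phi=\Phi M$ for some matrix $M$, then $\Lambda L=M\Lambda$.

(c) Let $L'$ be a second generator, with its own kernels $\Phi',\Lambda',E'$. If $LD=DL'^*$ and $ED=DE'^*$, then the fused processes are dual with respect to $\hat D=\Lambda D\Lambda'^*$.
\end{theorem}

\begin{proof}
(a) Stationarity follows from $\hat\mu\hat L=\mu L\Phi$. The map $\Lambda:\ell^2(\mu)\to\ell^2(\hat\mu)$ is the adjoint of $\Phi$, so $\Lambda L\Phi$ is self--adjoint when $L$ is.

(b) We have $M=\Lambda\Phi M=\hat L$, which is self--adjoint by (a). Now take adjoints in $L\Phi=\Phi M$.

(c) Using $ED=DE'^*$, $\Lambda'E'=\Lambda'$ and $\Lambda E=\Lambda$,
$$
\hat L\hat D=\Lambda LED\Lambda'^*=\Lambda LD\Lambda'^*=\Lambda DL'^*\Lambda'^*=\Lambda DE'^*L'^*\Lambda'^*=\hat D\hat L'^*.
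$$
\end{proof}

Parts (a) and (b) are standard facts about lumping of Markov chains; see for instance \cite{MR}.

\section{SEP$(\vec m)$ and multi--species ASEP$(q,\vec m)$}

\subsection{Duality for open boundary conditions}

Theorem 4.11 of \cite{Kuan} is the case of the following in which $p$ is stochastic and all $m_x$ are equal. We take $0^0=1$, and $\binom kl=0$ for $l>k$.

\begin{theorem}\label{main}
The processes $\eta_t$ and $\xi_t$ of section \ref{sepdef} are dual with respect to
$$
D(\eta,\xi)=\prod_{z\in\partial\G}\alpha_z^{\xi(z)}\prod_{z\in V}\frac{\binom{\eta(z)}{\xi(z)}}{\binom{m_z}{\xi(z)}}.
$$
\end{theorem}

\begin{proof}
In a set of size $m$, a uniform $l$--subset lies inside an independent uniform $k$--subset with probability $\binom kl/\binom ml$. By symmetry, the probability is the same if either subset is held fixed.

Give each $z\in V$ the slots $z_1,\ldots,z_{m_z}$, and each $z\in\partial\G$ infinitely many slots $z_1,z_2,\ldots$. For a set of slots $C$, let $\phi(C)$ count its elements at each site. Choose sets of slots $A$ and $B$ as follows, all choices being independent.
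\begin{itemize}
\item At $z\in V$, the set $A$ takes $\eta(z)$ slots uniformly at random, and $B$ takes $\xi(z)$ slots uniformly at random.
\item At $z\in\partial\G$, the set $A$ takes each slot with probability $\alpha_z$, and $B$ takes $z_2,\ldots,z_{\xi(z)+1}$, leaving $z_1$ free.
\end{itemize}
Then $\mathbb P(z_1\in A)=\rho_z$ and $\mathbb P(z_1\in B)=\rho'_z$ at every site. Fix $x\neq y$ and let $\tau$ transpose $x_1$ and $y_1$. It carries a particle from $x$ to $y$ exactly when $x_1$ is occupied and $y_1$ is not. So $\phi(\tau A)|_V$ has law $K_{xy}(\eta,\cdot)$, and $\phi(\tau B)$ has law $K'_{xy}(\xi,\cdot)$.

Given $B$, the event $\tau B\subseteq A$ has probability $D(\eta,\phi(\tau B))$. Given the part of $\tau A$ lying over $V$, the event $B\subseteq\tau A$ has probability $D(\phi(\tau A)|_V,\xi)$, because neither $\tau$ nor the conditioning involves the reservoir slots of $B$. The two events are the same, so
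\begin{equation}\label{swap}
[K_{xy}D](\eta,\xi)=\mathbb P(B\subseteq\tau A)=\mathbb P(\tau B\subseteq A)=[DK'^*_{xy}](\eta,\xi).
\end{equation}
Subtracting $D$ and summing against $p(x,y)$ gives $LD=DL'^*$. This proves the theorem for finite $\G$.

For infinite $\G$ the passage to expectations is routine. On dual configurations with $N$ particles, $L'$ has norm at most $2cN$ on $\ell^\infty$. By \eqref{dynkin} and $LD=DL'^*$, the bounded function $u_t(\xi)=\mathbb E_\eta[D(\eta_t,\xi)]$ satisfies $u_t=u_0+\int_0^tL'u_s\,ds$. Iterating gives $u_t=e^{tL'}u_0$, that is, $u_t(\xi)=\mathbb E_\xi[D(\eta,\xi_t)]$.
\end{proof}

\subsection{Stochastic fusion of multi--species ASEP}

Now let $L$ generate the $n$--species ASEP on a finite interval, cut into consecutive blocks of lengths $m_x$. A state is a word $w$ in the letters $0,\ldots,n$, and $\phi(w)=(k_x^{(a)})$ counts the letters in each block. Put
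$$
\mu(w)=q^{\inv(w)},\qquad \inv(w)=|\{(i,j):i<j,\ w_i<w_j\}|.
$$
The pairs lying in different blocks contribute an amount determined by $\phi(w)$. Hence the blocks are independent under $\Lambda(k,\cdot)$, each with law proportional to $q^{\inv}$. This is the fission map of \cite{Kuan}.

\begin{theorem}\label{asep}
(i) The matrix $\hat L=\Lambda L\Phi$ generates the $n$--species ASEP$(q,\vec m)$.

(ii) The measure $\hat\mu\Lambda=\mu$ is reversible for ASEP, and
$$
\hat\mu(k)=\prod_{x<y}\ \prod_{0\leq a<b}q^{k_x^{(a)}k_y^{(b)}}\cdot\prod_x\frac{(m_x)^!_q}{\prod_{a\geq0}(k_x^{(a)})^!_q}
$$
is reversible for ASEP$(q,\vec m)$.

(iii) The $n$--species ASEP$(q,\vec m)$ and $q$--Boson preserve $q$--exchangeability, on a finite interval or on $\mathbb Z$.
\end{theorem}

\begin{proof}
(i) Consider one block, of length $m$ and content $k$. Deleting a last letter $a$ lowers $\inv$ by $k^{(<a)}$, and deleting a first letter $b$ lowers it by $k^{(>b)}$. Since $\sum_aq^{k^{(<a)}}(k^{(a)})_q=(m)_q$, induction on $m$ gives MacMahon's formula $(m)^!_q/\prod_a(k^{(a)})^!_q$ for the total weight of the block. The two fractions in \eqref{rates} are therefore the probabilities that block $x$ ends in $a$ and that block $x+1$ begins with $b$. The remaining factor is the rate at which ASEP exchanges these letters. Exchanges inside a block do not change $\phi$.

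(ii) For $a>b$, the move $ab\to ba$ has rate $q$ and multiplies $\mu$ by $q$, while its reverse has rate $1$. So $\mu$ is reversible, and Theorem \ref{general}(a) applies. The formula for $\hat\mu$ follows from the block weights in (i).

(iii) Sum \eqref{rates} over $a\geq1$ with $b=0$, and over $b\geq1$ with $a=0$. The sums telescope to the single--species rates for $\psi(k)$, and the other exchanges do not change $\psi$. Thus $\hat L\Psi=\Psi\hat L^{(1)}$, where $\Psi$ is the fusion kernel of $\psi$ and $\hat L^{(1)}$ is the single--species generator. The ratio $\hat\mu/W$ depends only on $\psi(k)$, so $\Gamma$ is the fission kernel of $\psi$ and $\hat\mu$. Theorem \ref{general}(b) gives
$$
\Gamma\hat L=\hat L^{(1)}\Gamma.
$$
Each entry of this identity involves finitely many sites, so it also holds on $\mathbb Z$. As $\Gamma$ does not depend on $\vec m$, it passes to the $q$--Boson limit. With $N$ particles the total jump rate is at most $2N\max(1,q)$ in every case. We may therefore exponentiate, and $\nu\Gamma e^{t\hat L}=(\nu e^{t\hat L^{(1)}})\Gamma$.
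\end{proof}

\begin{remark}\label{weights}
The definition of $q$--exchangeability in \cite{Kuan} omits the factorials in $W$. It agrees with ours when no species is repeated, and otherwise the factorials are needed. For example, let $q=1$ and start particles of species $1,1,2$ at one site. The first to leave has species $1$ with probability $2/3$, whereas the unweighted definition would require $1/2$. The stationary measure in \cite[Theorem 4.2]{Kuan} needs the factorials of $\hat\mu$ as well: for $q=1$, one particle on two sites of capacities $2$ and $1$ has stationary law $(2/3,1/3)$.
\end{remark}

\subsection{Duality for ASEP$(q,\vec m)$}

Finally we fuse the duality of Sch\"utz \cite{Schutz}. For constant $m_x$ the result is due to \cite{CGRS}; for inhomogeneous dualities obtained by other methods, see \cite{FKZ,GW}. Up to a conserved factor, the function below is that of \cite[Proposition 4.3]{Kuan}, with the sign in the factor $q^{-k_zl_w}$ there reversed.

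\begin{prop}\label{qdual}
The single--species ASEP$(q,\vec m)$ on a finite interval, with particle numbers $k_x$ and $l_x$, is self--dual with respect to
$$
\hat D(k,l)=\prod_x\frac{\binom{k_x}{l_x}_q}{\binom{m_x}{l_x}_q}\,q^{-l_x\sum_{z<x}(m_z-k_z)}.
$$
\end{prop}

\begin{proof}
Identify ASEP states with sets of occupied sites. Up to a conserved factor, Sch\"utz's function is $D(A,B)=1_{\{B\subseteq A\}}\prod_{i\in B}q^{-H_i(A)}$, where $H_i(A)$ counts the holes of $A$ to the left of $i$.

The generator $L_e$ of a single bond satisfies $L_eD=DL_e^*$. Indeed, an exchange along $e$ changes only the contribution of the two sites of $e$, so it is enough to consider a two--site lattice. There $D$ depends only on the particle numbers unless both states lie in $\{10,01\}$. On those states $D=\mathrm{diag}(1,q^{-1})=\mathrm{diag}(1/\mu)$, and the identity is detailed balance.

Summing over all bonds gives $LD=DL^*$. Let $L_0$ be the sum over bonds inside blocks. It is irreducible on each fiber of $\phi$ and reversible for $\mu$, so $e^{tL_0}\to E$ as $t\to\infty$. Hence $ED=DE^*$, and Theorem \ref{general}(c) shows that $\Lambda D\Lambda^*$ is a duality function.

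To evaluate it, note that $\Lambda D=\Lambda ED=(\Lambda D\Lambda^*)\Phi^*$. So its $(k,l)$ entry is $[\Lambda D](k,B)$ for any $B$ with $\phi(B)=l$. Let $B$ occupy the first $l_x$ sites of each block $x$. By MacMahon's formula, $A$ contains these sites with probability
$$
\binom{m_x-l_x}{k_x-l_x}_q\Big/\binom{m_x}{k_x}_q=\binom{k_x}{l_x}_q\Big/\binom{m_x}{l_x}_q,
$$
independently over blocks. On that event, each of them has $H_i(A)=\sum_{z<x}(m_z-k_z)$.
\end{proof}

\begin{thebibliography}{CGGR13}

\bibitem[Buf20]{Bufetov} A. Bufetov. Interacting particle systems and random walks on Hecke algebras. arXiv:2003.02730.

\bibitem[CGGR13]{CGGR} G. Carinci, C. Giardin\`a, C. Giberti and F. Redig. Duality for stochastic models of transport. arXiv:1212.3154.

\bibitem[CGRS16]{CGRS} G. Carinci, C. Giardin\`a, F. Redig and T. Sasamoto. A generalized asymmetric exclusion process with $U_q(\mathfrak{sl}_2)$ stochastic duality. arXiv:1407.3367.

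\bibitem[FKZ22]{FKZ} C. Franceschini, J. Kuan and Z. Zhou. Orthogonal polynomial duality and unitary symmetries of multi--species ASEP$(q,\boldsymbol\theta)$ and higher--spin vertex models via $^*$--bialgebra structure of higher rank quantum groups. arXiv:2209.03531.

\bibitem[FRS20]{FRS} S. Floreani, F. Redig and F. Sau. Orthogonal polynomial duality of boundary driven particle systems and non--equilibrium correlations. arXiv:2007.08272.

\bibitem[GKRV09]{GKRV} C. Giardin\`a, J. Kurchan, F. Redig and K. Vafayi. Duality and hidden symmetries in interacting particle systems. \textit{J. Stat. Phys.} 135:25--55, 2009.

\bibitem[GW23]{GW} W. Groenevelt and C. Wagenaar. A generalized dynamic asymmetric exclusion process: orthogonal dualities and degenerations. arXiv:2306.12318.

\bibitem[Kua19]{Kuan} J. Kuan. Stochastic fusion of interacting particle systems and duality functions. arXiv:1908.02359.

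\bibitem[Lig85]{Liggett} T. M. Liggett. \textit{Interacting Particle Systems}. Springer, 1985.

\bibitem[MR17]{MR} A. Marin and S. Rossi. On the relations between Markov chain lumpability and reversibility. \textit{Acta Informatica}, doi:10.1007/s00236-016-0266-1.

\bibitem[RP81]{RP} L. C. G. Rogers and J. W. Pitman. Markov functions. \textit{Ann. Probab.} 9:573--582, 1981.

\bibitem[RS18]{RS} F. Redig and F. Sau. Stochastic duality and eigenfunctions. arXiv:1805.01318.

\bibitem[Sch97]{Schutz} G. M. Sch\"utz. Duality relations for asymmetric exclusion processes. \textit{J. Stat. Phys.} 86:1265--1287, 1997.

\bibitem[Spi70]{Spitzer} F. Spitzer. Interaction of Markov processes. \textit{Adv. Math.} 5:246--290, 1970.

\bibitem[SS26]{SS} L. J. Schulman and A. Sinclair. Mixing times and spectra of non--equilibrium symmetric exclusion processes on general graphs. arXiv:2607.22991.

\end{thebibliography}

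\end{document}
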